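\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{maina}{Theorem A}
\newtheorem*{mainb}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zin}{Z^{\mathrm{in}}}
\newcommand{\Zout}{Z^{\mathrm{out}}}

\title[Zeros of the Ising model: an elementary proof]{An elementary proof of the Peters--Regts theorems on the zeros of the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For graphs of bounded degree, Peters and Regts found the largest zero-free arc of the ferromagnetic Ising partition function and the largest zero-free sector of the anti-ferromagnetic one. Their proof combines complex dynamics with the tree of self-avoiding walks. We give a short, self-contained proof of both theorems that uses neither. Absence of zeros follows from one induction on the number of vertices. Zeros are produced by the intermediate value theorem, and their density is inherited from the explicit zeros of cycles.
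\end{abstract}

\maketitle

\section{Introduction and main result}

Let $G=(V,E)$ be a finite simple graph, and for $U\subseteq V$ let $\delta(U)$ be the set of edges joining $U$ to its complement. The \emph{Ising partition function} of $G$ is
\[
Z_G(\xi,b):=\sum_{U\subseteq V}\xi^{|U|}\,b^{|\delta(U)|}.
\]
We are interested in its zeros in the variable $\xi$. In the ferromagnetic case $0<b<1$ they lie on the unit circle, by the theorem of Lee and Yang~\cite{LY}. In the anti-ferromagnetic case $b>1$ they need not.

Throughout, $d\geq 2$ is an integer, $\mathcal G_{d+1}$ is the class of graphs whose degrees are all at most $d+1$, and
\begin{equation}\label{eq:range}
\frac{d-1}{d+1}<b<\frac{d+1}{d-1},\qquad b\neq 1.
\end{equation}
The thresholds in the two cases can be read off from a single function. Put
\begin{equation}\label{eq:h}
h(x):=\int_0^x\frac{1-b^2}{1+b^2+2b\cos y}\,\mathrm{d}y,
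\qquad
\psi(x):=x-d\,|h(x)|.
\end{equation}
For $b<1$ let $\theta_b$ be the maximum of $\psi$ on $[0,\pi]$. For $b>1$ let $\alpha_b$ be the zero of $\psi$ in $(0,\pi)$. We check in Subsection~\ref{ssec:thresholds} that both are well defined and lie in $(0,\pi)$. The purpose of this paper is to give a simple proof of the following two theorems of Peters and Regts~\cite{PR20}.

\begin{maina}[ferromagnetic case]
Let $b\in(\frac{d-1}{d+1},1)$.
\begin{itemize}
\item[(i)] If $|\vartheta|\leq\theta_b$, then $Z_G(e^{i\vartheta},b)\neq0$ for every $G\in\mathcal G_{d+1}$.
\item[(ii)] The zeros of the polynomials $Z_G(\cdot,b)$, $G\in\mathcal G_{d+1}$, include a dense subset of the arc $\{e^{i\vartheta}\mid \theta_b\leq|\vartheta|\leq\pi\}$.
\end{itemize}
\end{maina}

\begin{mainb}[anti-ferromagnetic case]
Let $b\in(1,\frac{d+1}{d-1})$.
\begin{itemize}
\item[(i)] If $|\vartheta|\leq\alpha_b$ and $r\geq0$, then $Z_G(re^{i\vartheta},b)\neq0$ for every $G\in\mathcal G_{d+1}$.
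\item[(ii)] The zeros of the polynomials $Z_G(\cdot,b)$, $G\in\mathcal G_{d+1}$, that lie on the unit circle accumulate on $e^{i\alpha_b}$ and on $e^{-i\alpha_b}$.
\end{itemize}
\end{mainb}

In each theorem the two parts determine the threshold, so our constants are those of~\cite{PR20}; see also Remark~\ref{rem:constants}. The statements are slightly stronger than the original ones. Parts (i) include the endpoints, and Theorem B(ii) places the zeros on the circle, a refinement due to Bencs, Buys, Guerini and Peters~\cite{BBGP}. Theorem A(ii) was found independently by Chio, He, Ji and Roeder~\cite{CHJR}.

\subsection{Motivation}
Zero-free regions lead to approximation algorithms through the interpolation method~\cite{Ba,PaR}. Buys, Galanis, Patel and Regts~\cite{BGPR} showed that $\theta_b$ is also the angle at which approximation of the ferromagnetic partition function starts to be \#P-hard. It therefore seems worthwhile to have a derivation of the thresholds that requires no background.

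The proof in~\cite{PR20} has two halves. The first studies the rational map attached to Cayley trees, using the classification of Fatou components, hyperbolicity of the Julia set and Montel's theorem. The density proof in~\cite{CHJR} likewise rests on showing that this map is expanding. The second half treats trees with boundary conditions, passes to general graphs through Weitz's tree of self-avoiding walks~\cite{We}, and then shows that the ratios involved are well defined. Each of these three steps has its own induction.

\subsection{Approach}
We replace these tools by three observations.

For Theorem A(ii) we do not look for zeros of Cayley trees. The zeros of cycles, computed already in~\cite{LY}, are dense in a fixed arc around $-1$. Hanging trees on the vertices of a cycle changes the field that the cycle sees. Beyond $\theta_b$ this field can be pushed towards $-1$ in steps too short to jump over the arc. No expansion estimate is needed. Graphs of degree two decorated with trees were used in a related way for the independence polynomial by de Boer, Buys, Guerini, Peters and Regts~\cite{dB}, and trees serve to change the Ising field in~\cite{BGPR}. The arguments in~\cite{PR20,CHJR} show in addition that Cayley trees alone give density. That is not part of Theorem A, and we do not reprove it.

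For Theorem B(ii) we start, as in~\cite{PR20}, from the orbit of period two that occurs at the angle $\alpha_b$. Two tangent lines to a convex function show that at any larger angle the orbit is driven past $-1$.

For parts (i) we prove more: the fields at different vertices may have arbitrary moduli, provided that they have the same argument. Fixing the spin of a vertex only multiplies the fields of its neighbors by positive numbers. The stronger statement is thus preserved by vertex deletion, and boundary conditions never appear. The rescaling itself is a classical device, see for instance~\cite{SY}. The invariant sectors come from~\cite{PR20}, and the telescoping product in the induction step is Weitz's~\cite{We}. Induction directly on the graph is familiar from the hard-core model~\cite{PR19}, and general invariant-region criteria, formulated with boundary conditions, are given in~\cite{SS,LX}.

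\subsubsection{Organization}
Section~\ref{sec:ratios} introduces ratios and reduces their computation on Cayley trees to a recursion on the real line. Section~\ref{sec:dynamics} uses this recursion to prove parts (ii), and Section~\ref{sec:zero-free} proves parts (i). None of the results quoted above is used in the proofs. As $Z_G(\cdot,b)$ has real coefficients, it is always enough to consider $\vartheta\geq0$.

\section{Ratios}\label{sec:ratios}

We allow each vertex $v$ to carry its own \emph{field} $\xi_v\in\mathbb C$, and write
\[
Z_G=\sum_{U\subseteq V}b^{|\delta(U)|}\prod_{u\in U}\xi_u .
\]
The graph without vertices has $Z_G=1$. Let $\Zin_{G,v}$ and $\Zout_{G,v}$ be the parts of this sum with $v\in U$ and $v\notin U$ respectively. If $\Zout_{G,v}\neq0$, the \emph{ratio} at $v$ is $R_{G,v}:=\Zin_{G,v}/\Zout_{G,v}$, and then
\begin{equation}\label{eq:ratio}
Z_G=\Zout_{G,v}\cdot(1+R_{G,v}).
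\end{equation}
Ratios are carried across an edge by the M\"obius transformation
\[
g(z):=\frac{z+b}{bz+1}.
\]
On the unit circle $g$ is described by the function $h$ from~\eqref{eq:h}. Note that $h$ is odd, and that it is strictly increasing if $b<1$ and strictly decreasing if $b>1$.

\begin{lemma}\label{lem:h}
For all real $x$ we have $g(e^{ix})=e^{ih(x)}$. The function $|h|$ is an increasing, strictly convex bijection from $[0,\pi]$ to itself.
\end{lemma}
\begin{proof}
The logarithmic derivative of $x\mapsto g(e^{ix})$ is $i(1-b^2)/|1+be^{ix}|^2=ih'(x)$, and $g(1)=1$. This gives the identity. Since $g$ is injective and fixes $-1$, the least $x>0$ with $e^{ih(x)}=-1$ is $\pi$. Hence $|h(\pi)|=\pi$. Finally, $|h'|$ is strictly increasing on $[0,\pi]$ by~\eqref{eq:h}.
\end{proof}

To \emph{attach} a rooted tree to a vertex $v$ means to add a new copy of the tree and an edge from its root to $v$. The \emph{Cayley tree} $T_0$ is a single vertex, and $T_{n+1}$ is obtained by attaching $d$ copies of $T_n$ to a new root. Thus $T_n\in\mathcal G_{d+1}$, and its root has degree at most $d$. Define continuous functions $x_n=x_n(\vartheta)$ of $\vartheta\in\mathbb R$ by
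\begin{equation}\label{eq:orbit}
x_0=\vartheta,\qquad x_{n+1}=\vartheta+d\,h(x_n).
\end{equation}

\begin{lemma}\label{lem:trees}
Give every vertex of $T_n$ the field $e^{i\vartheta}$, and let $o$ be the root.
\begin{itemize}
\item[(i)] We have $\Zout_{T_n,o}\neq0$ and $R_{T_n,o}=e^{ix_n}$.
\item[(ii)] Up to a nonzero factor, attaching $T_n$ to a vertex $v$ of a graph changes the partition function in the same way as multiplying $\xi_v$ by $e^{ih(x_n)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is clear for $n=0$. Assume it for $n$, put $c=\Zout_{T_n,o}$, and attach $T_n$ to $v$. Summing over the subsets of the new tree multiplies the weight of a set $U$ of old vertices by $c(1+be^{ix_n})\neq0$ if $v\notin U$, and by $c(b+e^{ix_n})$ if $v\in U$. The second factor is $g(e^{ix_n})=e^{ih(x_n)}$ times the first, which proves (ii) for $n$. Applying this computation $d$ times to a single vertex gives (i) for $n+1$.
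\end{proof}

\section{Real dynamics of the map $x\mapsto\vartheta+d\,h(x)$}\label{sec:dynamics}

\subsection{The thresholds}\label{ssec:thresholds}
By Lemma~\ref{lem:h} and~\eqref{eq:range}, the function $\psi$ is strictly concave on $[0,\pi]$, with
\[
\psi(0)=0,\qquad \psi'(0^+)=1-d\,\frac{|1-b|}{1+b}>0,\qquad \psi(\pi)=(1-d)\pi<0.
\]
So $\psi$ has exactly one zero in $(0,\pi)$, and it is positive before this zero and negative after it. It attains its maximum at a unique point $a\in(0,\pi)$, and $0<\psi(a)<a$. This justifies the definitions of $\theta_b$ and $\alpha_b$.

When $b<1$ we also use the angle $\omega:=\arccos b\in(0,\pi/2)$. For $z=e^{i(\pi-\omega)}$ we have $z+b=i\sin\omega$ and $bz+1=ie^{-i\omega}\sin\omega$, so that
\begin{equation}\label{eq:omega}
h(\pi-\omega)=\omega\qquad\text{and}\qquad h'(\pi-\omega)=1 .
\end{equation}
Since $h'(a)=1/d<1$, it follows that $a<\pi-\omega$. Thus for $b<1$,
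\begin{equation}\label{eq:a}
\theta_b+d\,h(a)=a\qquad\text{and}\qquad a+h(a)<\pi .
\end{equation}

\begin{remark}\label{rem:constants}
For $b<1$ we have explicitly $2b\cos a=d(1-b^2)-(1+b^2)$, and $e^{ia}$ is a fixed point of $z\mapsto e^{i\theta_b}g(z)^d$ with derivative $1$. For $b>1$ the number $\alpha_b$ is the least positive solution of $e^{i\alpha}g(e^{i\alpha})^d=1$. These are the descriptions of the thresholds given in~\cite{PR20}.
\end{remark}

\subsection{Proof of Theorem A(ii)}
Let $b<1$, and put $J:=(\pi-2\omega,\pi+2\omega)$. We first recall the zeros of the cycle $C_N$ on $N\geq3$ vertices.

\begin{lemma}\label{lem:cycle}
The set of $y\in J$ such that $Z_{C_N}(e^{iy},b)=0$ for some $N\geq3$ is dense in $J$.
\end{lemma}
\begin{proof}
The equation $\cos(y/2)=\sin\omega\cos\phi$ defines a homeomorphism between $y\in J$ and $\phi\in(0,\pi)$. Expanding the trace shows that
\[
Z_{C_N}(e^{iy},b)=\operatorname{tr}M^N,\qquad\text{where } M=\begin{pmatrix}1&b\\ be^{iy}&e^{iy}\end{pmatrix}.
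\]
The matrix $M$ has trace $2e^{iy/2}\sin\omega\cos\phi$ and determinant $e^{iy}\sin^2\omega$, so its eigenvalues are $e^{iy/2}e^{\pm i\phi}\sin\omega$. Hence $Z_{C_N}(e^{iy},b)$ is a nonzero multiple of $\cos N\phi$, and it vanishes whenever $\phi$ is an odd multiple of $\pi/(2N)$.
\end{proof}

A vertex of a cycle has room for $d-1$ further edges. The next lemma shows that this is enough to move its field into the arc where cycles have their zeros.

\begin{lemma}\label{lem:hit}
If $\theta_b<\vartheta\leq\pi$, then $\vartheta+k\,h(x_n)\in J$ for some $n\geq0$ and some $k\in\{0,\ldots,d-1\}$.
\end{lemma}
\begin{proof}
Suppose not. The case $k=0$ gives $\vartheta\leq\pi-2\omega$, and in particular $x_0\in[0,\pi-\omega]$. If $x_n\in[0,\pi-\omega]$, then $0\leq h(x_n)\leq\omega$ by~\eqref{eq:omega}. The numbers $\vartheta+k\,h(x_n)$, $k=0,\ldots,d-1$, then start to the left of $J$ and cannot jump over it, as $J$ has length $4\omega$. So the last of them is at most $\pi-2\omega$, and adding $h(x_n)$ once more gives $x_{n+1}\in[0,\pi-\omega]$.

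The whole sequence $(x_n)$ therefore stays in $[0,\pi]$. This is impossible, because there
\[
x_{n+1}-x_n=\vartheta-\psi(x_n)\geq\vartheta-\theta_b>0. \qedhere
\]
\end{proof}

Now let $\vartheta_0\in(\theta_b,\pi)$, and take $n$ and $k$ as in Lemma~\ref{lem:hit} for $\vartheta_0$. The function
\[
y(\vartheta):=\vartheta+k\,h(x_n(\vartheta))
\]
is continuous, and it is strictly increasing because $h$ is increasing. Since $y(\vartheta_0)\in J$, Lemma~\ref{lem:cycle} gives $\vartheta$ arbitrarily close to $\vartheta_0$, and $N\geq3$, with $Z_{C_N}(e^{iy(\vartheta)},b)=0$. Attach $k$ copies of $T_n$ to each vertex of $C_N$. The resulting graph $G$ lies in $\mathcal G_{d+1}$, as $k+2\leq d+1$, and $Z_G(e^{i\vartheta},b)=0$ by Lemma~\ref{lem:trees}(ii). This proves Theorem A(ii).\qed

\subsection{Proof of Theorem B(ii)}
Let $b>1$, and write $\alpha=\alpha_b$ and $f=-d\,h$. The function $f$ is odd, it is convex on $[0,\pi]$, and $f(\alpha)=\alpha$. The recursion~\eqref{eq:orbit} reads $x_{n+1}=\vartheta-f(x_n)$.

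\begin{lemma}\label{lem:escape}
If $\alpha<\vartheta<\pi$, then $|x_n|>\pi$ for some $n$.
\end{lemma}
\begin{proof}
Let $s=f'(0)$ and $t=f'(\alpha)$. The identity $g(z)-1=(1-b)(z-1)/(bz+1)$, applied to $z=e^{i\alpha}$ with $g(z)=e^{-i\alpha/d}$, gives
\[
st=\frac{d^2(1-b)^2}{|1+be^{i\alpha}|^2}
=\left(\frac{d\,\sin(\alpha/(2d))}{\sin(\alpha/2)}\right)^2\geq1,
\]
where the inequality follows from concavity of the sine on $[0,\pi]$. As $0<s<1$ by~\eqref{eq:range}, we also have $t>1$.

Suppose that $|x_n|\leq\pi$ for all $n$, and put $p=-\inf x_n$ and $q=\sup x_n$. Both lie in $[0,\pi]$, since $x_0=\vartheta>0$ and $x_1=\psi(\vartheta)<0$. From $-p\leq\vartheta-f(x_n)\leq q$ and continuity we get $q\geq\vartheta+f(p)$ and $p\geq f(q)-\vartheta$. Bounding $f$ from below by its tangent lines at $0$ and at $\alpha$, we obtain $q\geq\vartheta+sp$ and then
\[
p\geq\alpha+t(q-\alpha)-\vartheta\geq(t-1)(\vartheta-\alpha)+stp>p,
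\]
a contradiction.
\end{proof}

Take any $\vartheta\in(\alpha,\pi)$, and choose $n$ with $|x_n(\vartheta)|>\pi$. At the parameter $\alpha$ the sequence~\eqref{eq:orbit} is $\alpha,0,\alpha,0,\ldots$, so $|x_n(\alpha)|<\pi$. Hence $x_n(\vartheta')=\pm\pi$ for some $\vartheta'\in(\alpha,\vartheta)$. By Lemma~\ref{lem:trees}(i) and~\eqref{eq:ratio} we have $Z_{T_n}(e^{i\vartheta'},b)=0$. Letting $\vartheta$ decrease to $\alpha$ proves Theorem B(ii).\qed

\section{Zero-free regions}\label{sec:zero-free}

In this section the cases $b<1$ and $b>1$ are treated together.

\subsection{Invariant sectors}
For real numbers $y_1,y_2$, in either order, let $S(y_1,y_2)$ be the set of all $re^{iy}$ with $r>0$ and with $y$ in the closed interval between $y_1$ and $y_2$.

\begin{lemma}\label{lem:sector}
If $0\leq x<\pi$, then $g$ maps $S(0,x)$ into $S(0,h(x))$.
\end{lemma}
\begin{proof}
Let $z=re^{iy}$ with $r>0$ and $0\leq y\leq x$. Then $bz+1\neq0$, and $g(z)$ is a positive multiple of
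\begin{align*}
(z+b)(b\bar z+1)&=r\,(e^{iy}+b)(be^{-iy}+1)+b(r-1)^2\\
&=r\,|1+be^{iy}|^2\,e^{ih(y)}+b(r-1)^2 .
\end{align*}
The sector $S(0,h(x))$ contains $e^{ih(y)}$ and $1$, and it is convex because $|h(x)|<\pi$. So it contains $g(z)$.
\end{proof}

\subsection{Bounded degree graphs}

\begin{prop}\label{prop:main}
Let $x\in[0,\pi)$ and $\vartheta\in\mathbb R$ satisfy
\begin{equation}\label{eq:trap}
\vartheta\in[0,x],\qquad \vartheta+d\,h(x)\in[0,x],\qquad x+h(x)<\pi .
\end{equation}
Let $G\in\mathcal G_{d+1}$, and let each field $\xi_v$ be a positive multiple of $e^{i\vartheta}$. Then $Z_G\neq0$, and every vertex $v$ satisfies
\[
\Zout_{G,v}\neq0\qquad\text{and}\qquad R_{G,v}\in S\bigl(\vartheta,\vartheta+\deg(v)\,h(x)\bigr).
\]
\end{prop}
\begin{proof}
We argue by induction on the number of vertices, for all such fields at once. The statement holds for the graph without vertices.

Let $v$ have neighbors $u_1,\ldots,u_m$, and put $H=G-v$. For $j=0,\ldots,m$ let $W_j$ be the partition function of $H$ after the fields at $u_1,\ldots,u_j$ have been divided by $b$ and those at $u_{j+1},\ldots,u_m$ have been multiplied by $b$. All fields are still positive multiples of $e^{i\vartheta}$, so $W_j\neq0$ by induction. If $v\notin U$, then the edge $vu_j$ lies in $\delta(U)$ exactly when $u_j\in U$. If $v\in U$, it does so exactly when $u_j\notin U$. Therefore $\Zout_{G,v}=W_0\neq0$ and $\Zin_{G,v}=\xi_vb^mW_m$, so that
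\begin{equation}\label{eq:telescope}
R_{G,v}=\xi_v\prod_{j=1}^m\frac{b\,W_j}{W_{j-1}}.
\end{equation}

Fix $j\geq1$. The fields defining $W_{j-1}$ and $W_j$ agree except at $u_j$. Give $H$ these common fields, together with the original field at $u_j$, and put $P=\Zout_{H,u_j}$ and $Q=\Zin_{H,u_j}$. The degree of $u_j$ in $H$ is at most $d$. So by induction and~\eqref{eq:trap} we have $P\neq0$ and $Q/P\in S(0,x)$. Since $W_{j-1}=P+bQ$ and $W_j=P+Q/b$, Lemma~\ref{lem:sector} gives
\[
\frac{b\,W_j}{W_{j-1}}=\frac{Q+bP}{bQ+P}=g(Q/P)\in S(0,h(x)).
\]
By~\eqref{eq:telescope} it follows that $R_{G,v}\in S(\vartheta,\vartheta+m\,h(x))$.

Finally, $m\leq d+1$, and by~\eqref{eq:trap} we have $\vartheta\in[0,\pi)$ and
\[
-\pi<h(x)\leq\vartheta+(d+1)h(x)\leq x+h(x)<\pi .
\]
Hence $R_{G,v}\neq-1$, and $Z_G\neq0$ by~\eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of part (i) of Theorems A and B]
As $Z_G(0,b)=1$, by Proposition~\ref{prop:main} it suffices to find $x\in[0,\pi)$ satisfying~\eqref{eq:trap}. If $b<1$ and $0\leq\vartheta\leq\theta_b$, then $x=a$ works, by~\eqref{eq:a} and $h(a)>0$. If $b>1$ and $0\leq\vartheta\leq\alpha_b$, then $x=\vartheta$ works, because $h(\vartheta)\leq0$ and $\vartheta+d\,h(\vartheta)=\psi(\vartheta)\geq0$.
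\end{proof}

\end{document}
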